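\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\Sm{\mathcal{S}}
\def\Qbar{{\overline{\Q}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{teo}[defn]{Theorem}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}

\begin{document}

\title{Solving bivariate sparse (lacunary) equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[x,y]$ be given by its non-zero terms, with exponents in
binary. For fixed $d$, we give a deterministic algorithm, polynomial
in the length of $f$ and in $H$, that computes a densely encoded curve
through all zeros of $f$ of degree $\le d$ and logarithmic height
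$\le H$. When the Newton polygon is two-dimensional and has no two
parallel edges, we deduce that the zeros with non-zero coordinates can
be listed in probabilistic polynomial time, apart from those on low
degree factors of $f$. For an arbitrary polygon, the only further
exceptions are binomial curves on which $f$ vanishes $p$-adically to a
prescribed high order.
\end{abstract}

\maketitle

\section*{Introduction}

The algorithmic theory of low degree factors of sparse polynomials
grew out of a Diophantine problem. F.~Cucker, P.~Koiran and S.~Smale
showed that the integer solutions of an equation $f(x)=0$ can be found
in time polynomial in the length $\ell(f)$ of the sparse encoding of
$f$, although $\deg(f)$ may be exponential in that
length~\cite{CKS99}. H.W.~Lenstra Jr.\ did the same for rational
solutions and for algebraic solutions of bounded degree~\cite{Len99}.

In one variable, a solution is the same thing as a factor. In two
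variables these are different problems, and the later work dealt with
factors. E.~Kaltofen and P.~Koiran found the linear
ones~\cite{KaKo05}. M.~Avenda\~no, T.~Krick and
M.~Sombra~\cite{AKS07} and, independently, Kaltofen and
Koiran~\cite{KaKo06} found those of bounded degree. Other proofs are
given in~\cite{CGKPS13,Gre16}. For {\it points}, the algorithms known
to us concern torsion points~\cite{Ler12}, or overdetermined systems
with fixed coefficients, under a conjecture on unlikely
intersections~\cite{ALS15}.

\medskip
Here we return to the Diophantine problem, for
$$
f=\sum_{i=1}^t a_ix^{\alpha_i}y^{\beta_i}\in\Z[x,y].
$$
Write $\T^2=(\Qbar^\times)^2$, let $h$ be the logarithmic Weil height,
and for integers $d,H\ge1$ set
$$
\Sm(d,H):=\{\xi\in\T^2 : [\Q(\xi):\Q]\le d,\ h(\xi)\le H\}.
$$
We call these points {\it small}. The degree $d$ is fixed throughout,
and all implied constants may depend on it. Thus a small point takes
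$O(H)$ bits to write down. Exhaustive search for the small zeros of
$f$ is exponential in $H$, and methods working with the dense encoding
of $f$ are exponential in $\ell(f)$. Our first result replaces $f$ by
a dense polynomial, at a cost that is polynomial in both.

\begin{mainthm}\label{main1}
There is a deterministic algorithm which, from a non-zero
$f\in\Z[x,y]$ and $H\ge1$, computes in $(H\cdot\ell(f))^{O(1)}$ bit
operations the dense encoding of a non-zero $P\in\Z[x,y]$ vanishing at
every zero of $f$ in $\Sm(d,H)$.
\end{mainthm}

There is no restriction on the number of terms, the coefficients or
the singularities of $f$, and no unproved hypothesis is used.
Intersecting the sparse curve with the dense one then gives the points
themselves.

\begin{mainthm}\label{main2}
Let $f_1,\dots,f_m\in\Z[x,y]$, $m\ge1$, be non-zero polynomials of
total sparse length $\ell$. Suppose that one of them has a
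two-dimensional Newton polygon with no two parallel edges. There is a
probabilistic algorithm which computes, in $(H\cdot\ell)^{O(1)}$ bit
operations, a densely encoded common divisor $g$ of the $f_i$ and a
finite set of solutions of
$$f_1=\cdots=f_m=0$$
containing every solution $\xi\in\Sm(d,H)$ with $g(\xi)\ne0$.
\end{mainthm}

Random bits are used only at the very end, to remove false candidates
from a list computed deterministically. No solution is ever lost.

A single equation is allowed. For instance, the theorem covers the
generalized Fermat equations $ax^k+by^l=c$, the sparse Thue equations
$F(x,y)=c$ and the sparse superelliptic equations $y^k=F(x)$, whose
polygons are triangles. If such an equation has no factor of degree
below a fixed power of $H\cdot\ell$, the algorithm finds all of its
small solutions.

Both the bound $H$ and the divisor $g$ are needed. The solution of
$x=2$, $y=x^k$ has exponential size. A line may carry exponentially
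many small points, and deciding whether $ax^2+by=c$ has a solution in
natural numbers is NP-complete~\cite{MaAd78}. Theorem~\ref{main2} says
that the whole difficulty of finding the small solutions lies in the
low degree factors, which are the ones computed in~\cite{AKS07}.

For arbitrary Newton polygons we prove slightly less
(Theorem~\ref{general}). Besides true factors, the algorithm may then
set aside some binomial curves on which the equations vanish modulo
$p^R$. Here $p$ is a small prime, and the running time is polynomial in
the parameter $R$, which can be chosen freely.

When the height of the solutions can be bounded in advance, the
parameter $H$ disappears. As an example, consider the sums below.
Their real roots were counted in~\cite{Ave09}, and their identical
vanishing is tested in~\cite{KaKo05,CGKPS13}.

\begin{maincor}\label{main3}
The roots of degree $\le d$ of a non-zero polynomial
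$\sum_{i}a_ix^{\alpha_i}(1+x)^{\beta_i}$, with the integers
$a_i,\alpha_i,\beta_i$ given in binary, can be computed in
probabilistic polynomial time.
\end{maincor}

\bigskip
The factoring algorithms cited above rest on gap theorems: a factor of
low degree must divide each of the widely separated pieces of $f$. No
effective statement of this kind is known for a point with
multiplicatively independent coordinates, since different absolute
values order the monomials in different ways. We do not use gaps to
prove Theorem~\ref{main1}. The argument runs as follows.

Reduce $f$ modulo a small prime $p$. However large its degree, it
vanishes to order less than $t$ at each point of the torus, so that in
each residue disc the curve $f=0$ has fewer than $t$ branches. Along
one branch, look for an integer polynomial of degree $<N$ in each
variable that vanishes modulo $p^M$. Such polynomials form a lattice.
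A short vector of this lattice takes at a small point a value that is
divisible by $p^M$ and has small height, so this value is zero.

The parameters are tight. One can only afford $M$ of the order of
$N^2$, while lattice reduction loses a factor $2^{N^2/4}$. For a single
branch this loss is absorbed by taking $p$ larger than a constant. If
all branches were treated together, the same estimate would require $p$
to be exponential in $t$. The branches must therefore be separated,
even though they may be singular or extremely close to one another. We
show that they can be covered in polynomial time by polynomially many
parametrized arcs (Proposition~\ref{cover}).

\medskip
Several ideas are borrowed. Passing an auxiliary curve through points
of bounded height is the method of E.~Bombieri and
J.~Pila~\cite{BoPi89}, in the $p$-adic form of
D.R.~Heath-Brown~\cite{HB02}. For bounds polynomial in the logarithmic
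height see~\cite{Pil07,BNZ24,BiKa22}, and for $p$-adic
parametrizations see~\cite{CCL15}. Our concern is the computation of
the auxiliary curve rather than its existence. The use of lattice
reduction for such purposes comes from D.~Coppersmith~\cite{Cop97} and
N.~Elkies~\cite{Elk00}. The closest precedent for Lemma~\ref{arc} is
the work of D.~Stehl\'e~\cite{Ste06}, who obtained polynomial time at
quadratic precision near the graph of a fixed smooth real function;
see also~\cite{BrHa}. Lemma~\ref{split} is an elementary variant of a
theorem of B.~Dwork and P.~Robba~\cite{DwRo79}. The Wronskian argument
of Subsection~\ref{other} is an arithmetic version of those
in~\cite{BrMa86,CGKPS13,KPT15,KoSk20}.

\bigskip
Some questions remain open. We do not know whether the exceptional
binomial curves of Theorem~\ref{general} ever occur once $R$ is a
sufficiently large power of $H\cdot\ell$. Nor do we know how to test
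$f(\xi)=0$ without random bits, even for $\xi=(2,3)$. Our running time
is not polynomial in $d$. Finally, in three variables the rank of the
lattice grows like $M^2$, and the loss in lattice reduction is too
large for our argument.

\bigskip
Section~\ref{heights} collects what we need about heights and small
primes. Section~\ref{interpolation} contains the covering by arcs and
the two lattice constructions. The algorithms are in
Section~\ref{algorithms}.

\section{Heights and small primes}\label{heights}

We normalize the absolute value of $\Qbar_p$ by $|p|=p^{-1}$, and the
valuation by $\ord(p)=1$. We write $\|P\|_1$ for the sum of the
ordinary absolute values of the coefficients of an integer
polynomial $P$.

\subsection{Height of points}

For $\xi=(\xi_1,\dots,\xi_n)$ with coordinates in a number field $E$,
$$
h(\xi)=\frac1{[E:\Q]}\sum_v[E_v:\Q_v]
\log\max\{1,|\xi_1|_v,\dots,|\xi_n|_v\},
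$$
where $v$ runs over the places of $E$. We refer to~\cite{BoGu06} for
its basic properties. The definition gives $h(\xi_i)\le h(\xi)$ and
\begin{equation}\label{value}
h(P(\xi))\le\log\|P\|_1+\deg(P)\,h(\xi)
\qquad\text{for } P\in\Z[x_1,\dots,x_n]\setminus\{0\}.
\end{equation}

\begin{lem}\label{liouville}
Let $\xi\in\Qbar_p^{\,n}$ be an algebraic point of degree $\le d$ and
height $\le H$, and let $P\in\Z[x_1,\dots,x_n]$. If
$0<|P(\xi)|\le p^{-M}$, then
$$M\log p\le d\,(\log\|P\|_1+\deg(P)H).$$
\end{lem}

\begin{proof}
The given $p$-adic place contributes at least $(M\log p)/d$ to
$h(1/P(\xi))=h(P(\xi))$. Now apply~\eqref{value}.
\end{proof}

\subsection{Reduction modulo small primes}

Set $\nu:=d!$. For a prime $p$, let $K$ be the unramified extension of
$\Q_p$ of degree $\nu$, let $\OO$ be its ring of integers, and let
$\F_q$, $q=p^\nu$, be its residue field.

\begin{defn}
A prime $p$ is {\it adapted} to $\xi\in\Sm(d,H)$ and
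$\theta\in\Q(\xi)^\times$ if some embedding $\Q(\xi)\hookrightarrow K$
sends $\xi_1,\xi_2,\theta$ into $\OO^\times$. When $\theta$ is not
mentioned, it is $1$.
\end{defn}

For an adapted prime we identify $\xi$ with its image in $\OO^2$. This
is harmless, since our conclusions concern the vanishing of
polynomials with rational coefficients.

\begin{lem}\label{adapted}
All but at most $15d^2H+3d\,h(\theta)$ primes are adapted to $\xi$ and
$\theta$.
\end{lem}

\begin{proof}
Let $\eta\ne0$ have degree $\le d$. The two extreme coefficients of its
primitive minimal polynomial have absolute value at most
$e^{d\,h(\eta)}$. Together they have at most $3d\,h(\eta)$ prime
divisors, and $\eta$ is a unit above every other prime. If
$h(\eta)\le H$, the discriminant of this polynomial has absolute value
at most $d^de^{(2d-2)dH}\le e^{3d^2H}$, so it has at most
$\frac92d^2H$ prime divisors.

Exclude the primes of the first kind for $\xi_1,\xi_2,\theta$ and those
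of the second kind for $\xi_1,\xi_2$. Any remaining prime is
unramified in $\Q(\xi)$. A completion above it has degree $\le d$, and
hence embeds in $K$.
\end{proof}

The {\it order} of a power series is the least total degree of its
terms. The next lemma is the usual multiplicity estimate for sparse
polynomials, read modulo $p$.

\begin{lem}\label{order}
Let $\varphi=\sum_{i=1}^tb_iX^{e_i}$ be a Laurent polynomial over $\OO$
in $X=(X_1,\dots,X_n)$. Suppose that some $b_i$ is a unit and that the
vectors $e_i$ are distinct modulo $p$. Then the reduction of $\varphi$
has order $<t$ at every point of $(\F_q^\times)^n$.
\end{lem}

\begin{proof}
Say $b_1$ is a unit. For each $i\ge2$ choose $k$ with
$e_{ik}\not\equiv e_{1k}\pmod p$, and apply the operator
$X_k\,\partial/\partial X_k-e_{ik}$. These $t-1$ operators turn
$\varphi$ into a unit times $X^{e_1}$, which has order $0$. Each of them
lowers the order by at most one.
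\end{proof}

\section{Interpolation theorems}\label{interpolation}

To compute in $\OO$, write $\OO=\Z_p[\omega]$, where $\omega$ is a root
of a monic polynomial of degree $\nu$ with coefficients in
$\{0,\dots,p-1\}$ that is irreducible modulo $p$. Elements of $\OO$ are
approximated by elements of $\Z[\omega]$. Running times will be allowed
to be polynomial in $p$, so finding $\omega$ and searching through
$\F_q$ or $\F_q^2$ are affordable.

We use three standard algorithms.
\begin{itemize}
\item[(A)] Systems of linear congruences can be solved, and bases of
their solution lattices computed, in polynomial time~\cite{KaBa79}.
\item[(B)] In a sublattice of $\Z^n$ of finite index $I$, one finds in
polynomial time a non-zero vector of Euclidean norm at most
$2^{(n-1)/4}I^{1/n}$ \cite{LLL82}.
\item[(C)] The monic irreducible factors over $K$ of a monic squarefree
polynomial in $\Z[\omega][z]$ can be computed modulo $p^k$ in time
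polynomial in its dense length, $k$ and $p$ \cite{Chi91,CaGo00}. No
random bits are needed, since Berlekamp's algorithm over finite fields
is deterministic and polynomial in the characteristic.
\end{itemize}

\subsection{Covering a $p$-adic curve by arcs}

\begin{defn}
An {\it arc of precision $M$} is a pair $(U,V)$ of elements of
$\OO[\tau]/(p^M,\tau^M)$. It {\it covers} the point $(u,v)\in\OO^2$ if
$(u,v)\equiv(U(\tau),V(\tau))\pmod{p^M}$ for some $\tau\in p\OO$.
\end{defn}

The main result of this section is the following.

\begin{prop}\label{cover}
Let $F\in\Z[\omega][u,v]$ be monic of degree $n$ in $v$, with
$1\le n<p$, and let $M\ge1$. In time polynomial in $M$, $p$ and the
dense length of $F$, one can compute a list of arcs of precision $M$
that together cover all $(u,v)\in\OO^2$ with
$F(u,v)\equiv0\pmod{p^{nM}}$.
\end{prop}

The proof uses a criterion for the branches of a curve to be analytic
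on the disc $\mathbb D:=\{\tau\in\Qbar_p:|\tau|<1\}$.

\begin{lem}\label{split}
Let $F\in\OO[[\tau]][v]$ be monic of degree $n<p$. Suppose that for
$\tau\in\mathbb D$ the roots of $F(\tau,v)$ are distinct, and that the
multiset of their mutual distances does not depend on $\tau$. Then
$$F=\prod_{i=1}^n(v-\varphi_i)\qquad\text{with }\varphi_i\in\OO_L[[\tau]]$$
for some finite extension $L$ of $K$.
\end{lem}

\begin{proof}
Consider a factorization $F=F_1\cdots F_k$ into monic polynomials over
some $\OO_L[[\tau]]$. Call a distance {\it internal} if it is between
two roots of the same factor. Suppose that the multiset of all internal
distances does not depend on $\tau\in\mathbb D$. This holds for $k=1$.
We show that, unless all factors are linear, the factorization can be
refined while keeping this property.

Let $\rho$ be the largest internal distance, so that $0<\rho\le1$.
Enlarge $L$ so that $\rho=|\pi|$ for some $\pi\in\OO_L$. Say that at
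$\tau=0$ this distance occurs in $F_1$, of degree $e\ge2$. As $e<p$, the
mean $\mu$ of the roots of $F_1$ belongs to $\OO_L[[\tau]]$. Moreover,
for every $\tau\in\mathbb D$ these roots lie within $\rho$ of
$\mu(\tau)$. Writing
$$F_1(\tau,\mu+w)=w^e+\sum_{j=1}^e b_j(\tau)w^{e-j},$$
we get $|b_j(\tau)|\le\rho^j$ on $\mathbb D$. The supremum on
$\mathbb D$ of the absolute value of a series in $\OO_L[[\tau]]$ is the
largest absolute value of its coefficients. Hence
$$\widetilde F:=\pi^{-e}F_1(\tau,\mu+\pi w)\in\OO_L[[\tau]][w].$$

This polynomial is monic, and at $\tau=0$ it has two roots at distance
$1$. After enlarging $L$, its reduction modulo the maximal ideal of
$\OO_L[[\tau]]$ is therefore a product of two coprime monic polynomials
of positive degrees $e'$ and $e''$. By Hensel's lemma this lifts to
$\widetilde F=\widetilde F'\widetilde F''$. For every
$\tau\in\mathbb D$, each root of $\widetilde F'$ is at distance $1$ from
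each root of $\widetilde F''$.

Undoing the substitution splits $F_1$ into two monic factors over
$\OO_L[[\tau]]$. For every $\tau$, exactly $e'e''$ distances cease to be
internal, all equal to $\rho$. So the remaining multiset is again
independent of $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cover}]
The discriminant of $F+z$ with respect to $v$ has degree $n-1$ in $z$.
After adding $jp^{nM}$ to $F$ for a suitable $0\le j<n$, we may thus
assume that $F$ has distinct roots $v_1,\dots,v_n$ over $K(u)$. Compute
$$
E(u,w):=\prod_{i\ne j}(w+v_i-v_j)
=w^{-n}\Res_v\big(F(u,v),F(u,v+w)\big),
$$
and let $G\in\Z[\omega][u]$ be the product of the non-zero coefficients
of $E$ as a polynomial in $w$. These include $E(u,0)$. The length of
$G$ is polynomial.

\smallskip
{\it Subdivision.}
A disc of level $r\ge0$ is a set $u_0+p^{r+1}\OO$. Call it {\it regular}
if $G$ has no zero in $u_0+p^r\mathbb D$. This can be tested: it means
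that the constant coefficient of $G(u_0+p^r\tau)$ has maximal absolute
value among all the coefficients. As $K$ is unramified, distinct discs
of level $r$ give disjoint sets $u_0+p^r\mathbb D$. So at most $\deg(G)$
discs of each level are irregular.

Start from the $q$ discs of level $0$, and keep dividing each irregular
disc into $q$ discs of the next level, up to level $nM-1$. This
partitions $\OO$ into at most $q(1+nM\deg(G))$ discs. Each of them is
regular or is a class modulo $p^{nM}$.

In each irregular class, choose $u_0$ with $G(u_0)\ne0$ by trying
$\deg(G)+1$ representatives. The disc of level $\ord G(u_0)$ around
$u_0$ is regular, and we use it in place of the class. This suffices,
because replacing $u$ by a congruent element modulo $p^{nM}$ changes
neither the hypothesis on $(u,v)$ nor the conclusion. We are left with
polynomially many regular discs, of polynomially bounded level.

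\smallskip
{\it The arcs over a regular disc.}
Put $F^*(\tau,v):=F(u_0+p^r\tau,v)$. Each non-zero coefficient of $E$
has no zero in $u_0+p^r\mathbb D$, so it has constant absolute value
there. The Newton polygon of $E$ with respect to $w$ is therefore
constant on this set, and Lemma~\ref{split} applies to $F^*$. Take $L$
Galois over $K$. Since the $\varphi_i(0)$ are distinct, the Galois
orbits of the $\varphi_i$ correspond to the irreducible factors of
$F^*(0,v)$ over $K$. For each orbit, let $V$ be the mean of its
elements. An orbit has fewer than $p$ elements, so
$V\in\OO[[\tau]]$. We list the arc $(u_0+p^r\tau,V)$.

Suppose that $u=u_0+p^r\tau$ with $\tau\in p\OO$, that $v\in\OO$, and
that $p^{nM}$ divides $F(u,v)$. Then $|v-\varphi_i(\tau)|\le p^{-M}$ for
some $i$. As $v,\tau\in K$, the same inequality holds for all the
conjugates of $\varphi_i$, and hence for their mean. So $(u,v)$ is
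covered.

\smallskip
{\it Computation of the arcs.}
Let $\mathcal A:=\OO[z]/(F^*(0,z))$, and let $\delta\ne0$ be the
discriminant of $F^*(0,z)$. Its valuation is polynomially bounded, and
$\partial_vF^*(0,z)$ divides $\delta$ in $\mathcal A$. By Taylor's
formula, the equation $F^*(\delta^2\sigma,z+\delta w)=0$ can be
rewritten as $w=\Psi(\sigma,w)$, with $\Psi$ in the ideal $(\sigma,w^2)$
of $\mathcal A[\sigma,w]$. Iterating $\Psi$ gives the solution
$w=\sum_{j\ge1}w_j\sigma^j$ modulo $(p^k,\sigma^M)$ in time polynomial
in $k$ and the other data. The $\varphi_i$ are obtained from
$$z+\sum_{j\ge1}\delta^{1-2j}w_j\tau^j$$
by substituting for $z$ the roots of $F^*(0,z)$. So $V$ is the trace of
this series with respect to an irreducible factor of $F^*(0,z)$,
divided by the degree of that factor. To know it modulo $(p^M,\tau^M)$,
it is enough to know the $w_j$ and the factor modulo $p^k$ for
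$k=M+2M\ord(\delta)$. The factor is provided by~(C).
\end{proof}

\subsection{Small points on an arc}

\begin{lem}\label{arc}
Let $M:=2d\nu H^2$ and suppose that $\log p>6d^2\nu$. Given an arc
$(X,Y)$ of precision $M$, one can compute in time polynomial in $H$ and
$p$ a non-zero $P\in\Z[x,y]$ that vanishes at every algebraic point of
degree $\le d$ and height $\le H$ covered by the arc.
\end{lem}

\begin{proof}
Set $N:=2d\nu H$, so that $M=NH$ and $N^2=2d\nu M$. Consider the integer
polynomials of degree $<N$ in each variable such that $P(X,Y)=0$ in
$\OO[\tau]/(p^M,\tau^M)$. They form a sublattice of $\Z^{N^2}$ of index
at most $p^{\nu M^2}$. By (A) and (B) we find in it a non-zero $P$ with
$$
\log\|P\|_1\le\log N+\frac{N^2}4+\frac{\nu M^2}{N^2}\log p
\le d\nu M+\frac M{2d}\log p.
$$
If $\xi$ is covered by the arc, then $p^M$ divides $P(\xi)$. If moreover
$\xi$ has degree $\le d$ and height $\le H$, and $P(\xi)\ne0$, then
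Lemma~\ref{liouville} with $\deg(P)\le2N$ gives
$$M\log p\le d^2\nu M+\tfrac12M\log p+2dM.$$
Hence $\log p\le6d^2\nu$, contrary to the hypothesis.
\end{proof}

In one variable there is more room, and all the zeros in a residue disc
can be treated at once.

\begin{lem}\label{disc}
Let $t\ge1$, $N:=2d\nu t$ and $M:=6dNH$. Let $x_0\in\OO$, and let
$\varphi\in\OO[[u]]$ have a reduction of order $<t$. From $x_0$ and
$\varphi$ modulo $(p^M,u^M)$, one can compute in time polynomial in $t$,
$H$ and $p$ a non-zero $A\in\Z[x]$ with the following property: if
$u\in p\OO$ is a zero of $\varphi$ and $x_0+u$ is algebraic of degree
$\le d$ and height $\le H$, then $A(x_0+u)=0$.
\end{lem}

\begin{proof}
By the Weierstrass preparation theorem, $\OO[[u]]/(\varphi)$ is a free
$\OO$-module of rank $<t$. So the integer polynomials $A$ of degree $<N$
with $A(x_0+u)\in(\varphi,p^M,u^M)$ form a sublattice of $\Z^N$ of index
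at most $p^{\nu tM}$. By (A) and (B) we find in it a non-zero $A$ with
$$\log\|A\|_1\le N+\frac M{2d}\log p.$$
For $u$ as in the statement, $p^M$ divides $A(x_0+u)$. If this value
were not zero, Lemma~\ref{liouville} would give
$\frac12M\log p\le2dNH$. This says that $3\log p\le2$, which is false.
\end{proof}

\section{Computing the small solutions of sparse equations}
\label{algorithms}

The length $\ell(f)$ is the total number of bits of the integers
$a_i,\alpha_i,\beta_i$. All auxiliary polynomials are encoded densely.
An algebraic point, together with its conjugates, is encoded by a monic
irreducible integer polynomial and two elements of the number field it
defines.

We use freely that dense bivariate polynomials can be factored over
$\Q$ in polynomial time~\cite{Len87}, and that the common zeros of two
coprime ones can be computed in polynomial time by resultants.
By~\cite[Thm~1]{AKS07}, the irreducible factors of degree $\le\delta$ of
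a sparse $f\in\Z[x,y]$ can be computed in $(\delta\cdot\ell(f))^{O(1)}$
bit operations. In particular, we can test whether a dense irreducible
polynomial divides $f$.

Two remarks will be used repeatedly. First, $f$ can be evaluated by
repeated squaring in any of the truncated power series rings below, in
time polynomial in $\ell(f)$ and in the precision. Second, by
Chebyshev's estimate, the first $k$ primes that exceed $b$ and do not
divide a given non-zero integer of $l$ bits are bounded by a polynomial
in $k$, $b$ and $l$. The requirement that the exponents of $f$ be
distinct modulo $p$ excludes only the divisors of one integer of
polynomial length.

\subsection{The auxiliary curve}

Take the first $15d^2H+1$ primes $p$ such that $p>t$,
$\log p>6d^2\nu$, $p\nmid a_1$, and the vectors $(\alpha_i,\beta_i)$ are
distinct modulo $p$. Set $M:=2d\nu H^2$ and $k:=tM$. For each of these
primes, and for each pair $x_0,y_0\in\Z[\omega]$ from a set of
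representatives of $\F_q^\times$, do the following.

By Lemma~\ref{order}, the reduction of $f(x_0+u,y_0+v)$ has order $n<t$.
If $n=0$, pass to the next pair. Otherwise, its form of lowest degree is
non-zero at $(\lambda,1)$ for some integer $0\le\lambda<t$. Set
$$\varphi(u,v):=f(x_0+u+\lambda v,\,y_0+v),$$
so that the reduction of $\varphi(0,v)$ has order $n$. By the
Weierstrass preparation theorem, there are $F,C\in\Z[\omega][u,v]$, of
degree $<k$ in each variable and with $F$ monic of degree $n$ in $v$,
such that
\begin{equation}\label{weierstrass}
F\equiv C\varphi\pmod{(p^k,u^k,v^k)}.
\end{equation}
This is a system of linear congruences in the coefficients of $F$ and
$C$, and we find a solution by~(A). Apply Proposition~\ref{cover} to
$F$. For each resulting arc $(U,V)$, apply Lemma~\ref{arc} to
$(x_0+U+\lambda V,\,y_0+V)$.

The output $P$ is the product of all the polynomials so obtained.

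\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\xi\in\Sm(d,H)$ be a zero of $f$. By Lemma~\ref{adapted}, one of the
chosen primes is adapted to $\xi$. Let $(x_0,y_0)$ represent its residue
class. Then $n\ge1$, and $\xi=(x_0+u+\lambda v,\,y_0+v)$ with
$u,v\in p\OO$ and $\varphi(u,v)=0$. By~\eqref{weierstrass}, $p^{nM}$
divides $F(u,v)$. Hence $\xi$ is covered by one of the arcs to which
Lemma~\ref{arc} was applied, and so $P(\xi)=0$.

There are $O(H)$ primes, each bounded by $(H\cdot\ell(f))^{O(1)}$, and
fewer than $p^{2\nu}$ residue classes for each prime. Each class is
treated in polynomial time. Thus $P$ is a product of polynomially many
bivariate polynomials of polynomial dense length, and it can be
expanded in polynomial time.
\end{proof}

It remains to find the small zeros of $f$ on the curve defined by each
irreducible factor $g$ of $P$. In the next two subsections, $g$ is an
irreducible element of $\Z[x,y]$ with at least two terms,
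$\delta:=\deg(g)$, and running times are also polynomial in the dense
length of $g$. A {\it cut} for $(f,g)$ is a polynomial $B\in\Z[x,y]$ that
is not divisible by $g$ and vanishes at all common zeros of $f$ and $g$
in $\Sm(d,H)$.

\subsection{Binomial curves}

Suppose that the exponents of $g$ lie on a line. Up to a monomial,
$$g=\gamma(z),\qquad z:=x^ay^b,$$
where $a,b$ are coprime integers with $|a|,|b|\le\delta$, and
$\gamma\in\Z[z]$ is irreducible with $\gamma(0)\ne0$. Choose
$s:=x^{a'}y^{b'}$ with $ab'-a'b=1$ and $|a'|,|b'|\le\delta$, and write
\begin{equation}\label{slices}
f=\sum_j Z_j(z)\,s^j.
\end{equation}
The $Z_j$ are sparse Laurent polynomials. Each collects the terms of $f$
whose exponents lie on one line of direction $(a,b)$. The polynomial $g$
divides $f$ exactly when all the $Z_j$ vanish at a root of $\gamma$.

\begin{defn}
We call $g$ a {\it near-factor of order $R$} of $f$ if its exponents lie
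on a line and there are a prime $p$ and a root $c\in\Qbar_p$ of $\gamma$
such that $|c|=1$ and $|Z_j(c)|\le p^{-R}$ for all $j$.
\end{defn}

\begin{prop}\label{binomial}
Suppose that the exponents of $g$ lie on a line. In deterministic time
polynomial in $H$, $R$ and the lengths of $f$ and $g$, one can either
compute a cut for $(f,g)$ or establish that $g$ is a near-factor of
order $R$ of $f$. In the second case the prime is polynomially bounded,
independently of $R$.
\end{prop}

\begin{proof}
Take the first $15d^2H+1$ primes that divide neither the leading
coefficient nor the discriminant of $\gamma$, and modulo which the
exponents $j$ occurring in~\eqref{slices} are distinct. For each of
them, the roots $c\in\OO^\times$ of $\gamma$ can be computed to any
polynomial precision by Hensel's lemma, and so can the $Z_j(c)$. If for
some $p$ and $c$ all the $Z_j(c)$ are divisible by $p^R$, then $g$ is a
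near-factor of order $R$, and we stop.

Otherwise, for each $p$ and $c$ we know $e:=\min_j\ord Z_j(c)<R$. For each
representative $s_0$ of an element of $\F_q^\times$, the series
$$\varphi(u):=p^{-e}\sum_jZ_j(c)(s_0+u)^j$$
has a reduction of order $<t$, by Lemma~\ref{order}. Apply
Lemma~\ref{disc} to $s_0$ and $\varphi$, with $2\delta H$ in place of
$H$. Let $A$ be the product of all the resulting polynomials.

Let $\xi\in\Sm(d,H)$ be a common zero of $f$ and $g$. One of our primes
is adapted to it, and then $z(\xi)$ is one of the roots $c$. The number
$s(\xi)$ is a unit of degree $\le d$ and height $\le2\delta H$, so
$A(s(\xi))=0$. Since $z$ and $s$ are coordinates on $\T^2$, the
polynomial $\gamma(z)$ does not divide $A(s)$. Multiplying $A(s)$ by a
suitable monomial therefore gives a cut.
\end{proof}

\subsection{The other curves}\label{other}

When the exponents of $g$ are not collinear, there is no exceptional
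case.

\begin{prop}\label{nonbinomial}
Suppose that the exponents of $g$ do not lie on a line and that
$g\nmid f$. Then a cut for $(f,g)$ can be computed in deterministic time
polynomial in $H$ and the lengths of $f$ and $g$.
\end{prop}

We need a substitute for Lemma~\ref{order} along the curve $g=0$. Write
$g_x,g_y$ for the partial derivatives of $g$, and consider the derivation
$$D:=xy\,(g_y\,\partial_x-g_x\,\partial_y)$$
of $\Z[x,y]$. It annihilates $g$. The next lemma finds a polynomial of
small length in the ideal generated by $g$ and the first derivatives of
$f$.

\begin{lem}\label{wronskian}
Under the hypotheses of Proposition~\ref{nonbinomial}, one can compute in
polynomial time a polynomial $G\in\Z[x,y]$, not divisible by $g$, that
belongs to the ideal $(g,f,Df,\dots,D^{t-1}f)$ of
$\Z[x^{\pm1},y^{\pm1}]$.
\end{lem}

\begin{proof}
Put $m_i:=x^{\alpha_i}y^{\beta_i}$. Then $D^km_i=m_iw_{k,i}$, where
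$$
w_{0,i}=1,\qquad
w_{k+1,i}=Dw_{k,i}+(\alpha_i\,yg_y-\beta_i\,xg_x)\,w_{k,i}.
$$
For $k<t$, these polynomials have degree at most $t(\delta+1)$ and
polynomial length.

Let $\mathcal F$ be the fraction field of $\Q[x,y]/(g)$. The derivation
induced by $D$ on $\mathcal F$ is non-zero, so its field of constants
$\mathcal F_0$ is the algebraic closure of $\Q$ in $\mathcal F$. By the
Wronskian criterion, a family $(m_j)_{j\in J}$ is linearly independent
over $\mathcal F_0$ if and only if $g$ does not divide
$$W:=\det(w_{k,j})_{0\le k<|J|,\ j\in J}.$$
Using this test, choose greedily a maximal independent family $J$. For
$j\in J$ and $1\le i\le t$, let $W_{ij}$ be the determinant obtained
from $W$ by replacing column $j$ by $(w_{k,i})_k$. All these
determinants have degree at most $\Delta:=t^2(\delta+1)$, and they can
be computed in polynomial time.

In $\mathcal F$ we have $m_i=\sum_{j\in J}\gamma_{ij}m_j$ with
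$\gamma_{ij}\in\mathcal F_0$. Applying powers of $D$ and then Cramer's
rule, we get
\begin{equation}\label{cramer}
m_iW_{ij}=\gamma_{ij}\,m_jW\qquad\text{in }\mathcal F.
\end{equation}
We claim that
\begin{equation}\label{short}
g\nmid W_{ij}\quad\Longrightarrow\quad
|\alpha_i-\alpha_j|,\ |\beta_i-\beta_j|\le\kappa:=4\delta^2\Delta.
\end{equation}

Let $\mathcal C$ be the smooth projective model of a component of $g=0$
over $\Qbar$. By B\'ezout's theorem, a polynomial of degree $\le e$ that
does not vanish on $\mathcal C$ has order between $-e\delta$ and
$e\delta$ at each point of $\mathcal C$. The vectors
$(\ord_Qx,\ord_Qy)$, for $Q\in\mathcal C$, span $\Q^2$. Indeed, otherwise
some non-trivial monomial $x^ay^b$ would have no zeros or poles, and
would be constant on $\mathcal C$. Then $g$ would divide a non-zero
polynomial in $x^ay^b$, and its exponents would lie on a line.

Choose two points $Q$ that give independent vectors. If $g\nmid W_{ij}$,
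then $\gamma_{ij}\ne0$, and~\eqref{cramer} gives at both points
$$
|(\alpha_i-\alpha_j)\ord_Qx+(\beta_i-\beta_j)\ord_Qy|\le2\Delta\delta.
$$
The matrix of these two linear forms is non-singular, with integer
entries of absolute value $\le\delta$. Inverting it
proves~\eqref{short}.

Consequently, for each $j\in J$,
$$
G_j:=(xy)^\kappa\sum_{i\,:\,g\nmid W_{ij}}a_i\,\frac{m_i}{m_j}\,W_{ij}
$$
is a polynomial that can be computed in polynomial time.
By~\eqref{cramer}, its image in $\mathcal F$ is $(xy)^\kappa c_jW$, where
$c_j:=\sum_ia_i\gamma_{ij}$. Since $f=\sum_jc_jm_j$ is non-zero in
$\mathcal F$, some $G_j$ is not divisible by $g$. We take this one as
$G$.

Finally, $\sum_{i=1}^ta_im_iW_{ij}$ is the determinant obtained from $W$
by replacing column $j$ by $(D^kf)_k$. It thus lies in
$(f,Df,\dots,D^{t-1}f)$, and modulo $g$ it equals $G$ times a monomial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonbinomial}]
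Let $G$ be given by Lemma~\ref{wronskian}, and put $B_0:=g_yG$. This is
not divisible by $g$, because $g$ involves $y$. By~\eqref{value}, we can
compute a polynomially bounded integer $H'$ such that
$h(B_0(\xi))\le H'$ for all $\xi\in\Sm(d,H)$.

Run through the first $15d^2H+3dH'+1$ primes. For each, run through the
points of $(\F_q^\times)^2$ at which $g$ vanishes and $B_0$ does not. Let
$(x_0,y_0)$ lift such a point. By Hensel's lemma there is a unique
$Y\in\OO[[u]]$ with $Y(0)\equiv y_0\pmod p$ and $g(x_0+u,Y)=0$, and it
can be computed to any polynomial precision. Set
$$\varphi(u):=f(x_0+u,Y(u)).$$

The substitution $(x,y)\mapsto(x_0+u,Y)$ sends $g$ to $0$ and
$x,y,g_y,G$ to units. It turns $D$ into a unit times $d/du$. By
Lemma~\ref{wronskian}, it must send $D^kf$ to a unit for some $k<t$. So
the reduction of $\varphi$ has order $<t$, and we can apply
Lemma~\ref{disc} to $x_0$ and $\varphi$. Let $A\in\Z[x]$ be the product
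of all the resulting polynomials, and set $B:=B_0A$. Then $g\nmid B$.

Let $\xi\in\Sm(d,H)$ be a common zero of $f$ and $g$ with
$B_0(\xi)\ne0$. By Lemma~\ref{adapted}, one of our primes is adapted to
$\xi$ and $B_0(\xi)$, and the reduction of $\xi$ is then one of the
points considered. With $u:=\xi_1-x_0\in p\OO$, the uniqueness in
Hensel's lemma gives $\xi_2=Y(u)$. Hence $\varphi(u)=0$, and so
$A(\xi_1)=0$. Thus $B$ is a cut.
\end{proof}

\subsection{Systems of equations}

Let $f_1,\dots,f_m\in\Z[x,y]$ be non-zero, of total length $\ell$.
Compute the polynomial $P$ of Theorem~\ref{main1} for $f_1$, and factor
it. For each irreducible factor $g$ with at least two terms, and each
$i$ with $g\nmid f_i$, run the algorithm of Proposition~\ref{binomial}
or~\ref{nonbinomial} on $(f_i,g)$. If one of these runs returns a cut
$B$, compute the finitely many common zeros of $g$ and $B$, and put
those that lie in $\T^2$ and have degree $\le d$ in a set $\Xi$. If no
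cut is returned, put $g$ in a list $\mathcal G$. This proves the
following result, valid for all Newton polygons.

\begin{teo}\label{general}
There is a deterministic algorithm which, from $f_1,\dots,f_m$ and
integers $H,R\ge1$, computes in $(H\cdot R\cdot\ell)^{O(1)}$ bit
operations a finite set $\Xi\subset\T^2$ and a list $\mathcal G$ of
irreducible polynomials with the following properties.
\begin{itemize}
\item[(i)] Every common zero of the $f_i$ in $\Sm(d,H)$ belongs to $\Xi$
or is a zero of some $g\in\mathcal G$.
\item[(ii)] For every $g\in\mathcal G$ and every $i$, the polynomial $g$
is a factor of $f_i$ or a near-factor of order $R$ of $f_i$.
\end{itemize}
\end{teo}

To decide whether a point $\xi\in\Xi$ is a zero of a sparse $f$, we use
the usual modular test. Write $\xi=(A_1(\vartheta)/b,A_2(\vartheta)/b)$,
where $\vartheta$ is an algebraic integer, $b\in\Z$, and $A_1,A_2$ are
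integer polynomials. The coordinates of $b^{\deg(f)}f(\xi)$ in the power
basis of $\Z[\vartheta]$ are integers with at most $2^L$ bits, for some
polynomially bounded $L$. A non-zero coordinate has at most $2^L$ prime
divisors. Compute the coordinates by repeated squaring modulo a random
prime with $3L$ bits. A zero of $f$ always passes this test, and any
other point passes with probability $2^{-\Omega(L)}$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Apply Theorem~\ref{general} with $R:=\ell$. Let $f$ be an equation whose
Newton polygon is two-dimensional and has no two parallel edges. In
every direction, one of the two supporting lines meets this polygon in a
single vertex. So every expansion~\eqref{slices} of $f$ has a
coefficient of the form $Z_j=a_iz^k$. This does not vanish at any
$c\ne0$. At a $p$-adic unit $c$ it is not divisible by $p^R$, because
$a_i$ is a non-zero integer smaller than $2^R$ in absolute value.

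Hence $\mathcal G$ contains no polynomial with collinear exponents, and
so all its elements divide all the $f_i$. We output their product,
together with the points of $\Xi$ that pass the modular test for every
$f_i$. The probability of keeping a false point can be made
exponentially small by increasing $L$.
\end{proof}

\subsection{An application without a height bound}

\begin{proof}[Proof of Corollary~\ref{main3}]
Let $f:=\sum_ia_ix^{\alpha_i}y^{\beta_i}$, $g:=y-x-1$ and
$F(x):=f(x,1+x)\ne0$. We first bound the height of the roots of $F$. For
this purpose only, we may discard subsums of $F$ that vanish identically
and divide by a power of $x$. So assume that no non-empty subsum
vanishes, and that $0=\alpha_1\le\dots\le\alpha_t$.

By~\cite[Thm~1]{CGKPS13}, a non-zero sum of $l$ such terms vanishes at
$0$ to order at most
$\max_{j\le l}\big(\alpha_j+\binom{l+1-j}2\big)$. Let $l$ be the least
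index with $\alpha_{l+1}>\binom l2$, or $l=t$ if there is none. Then
$\alpha_j\le\binom{j-1}2$ for $j\le l$, so the sum of the first $l$ terms
has order at most $\binom l2$. The other terms have larger order. Hence
$F=\sum_{j\ge k}c_jx^j$ with $c_k\ne0$ and $k\le t^2$.

Put $\Lambda:=\max\{1,\deg(f)\}$. The $c_j$ are integers of absolute
value at most $\|f\|_1\Lambda^j$. If $\eta\ne0$ is a root of $F$, then
$c_k=-\sum_{j>k}c_j\eta^{j-k}$. This gives $|\eta|_v\ge|c_k|_v$ at the
finite places, and $|\eta|_v\ge(2\|f\|_1\Lambda^{k+1})^{-1}$ at the
infinite ones. Therefore
$$h(\eta)=h(1/\eta)\le2\log\big(2\|f\|_1\Lambda^{t^2+1}\big).$$

So there is an explicit $H=\ell(f)^{O(1)}$ such that
$(\eta,1+\eta)\in\Sm(d,H)$ for every root $\eta\ne0,-1$ of degree
$\le d$. Proposition~\ref{nonbinomial} gives a cut $B$ for $(f,g)$, and
all these roots are roots of the non-zero dense polynomial $B(x,1+x)$.
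We factor it, and apply the modular test to its roots of degree $\le d$.
The values $F(0)$ and $F(-1)$ are computed directly.
\end{proof}

\end{document}
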